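\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\MMb}{\overline{\mathcal{M}}}
\newcommand{\OO}{\mathcal{O}}
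\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Decompositions at primes dividing the level]{Decompositions for rings of modular forms\\ at primes dividing the level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meier decomposed the ring of $l$-integral modular forms for $\Gamma_1(n)$, $\Gamma(n)$ or $\Gamma_0(n)$ as a module over the ring of level one. He assumed that $l\nmid n$, that the group is tame, and that all forms of weight one lift from characteristic $l$. We treat all primes $l$ and make no lifting assumption. After adding one explicit family of summands, we determine exactly for which groups and primes the decomposition exists. For $\Gamma_1(n)$ and $\Gamma(n)$ it fails only if $l\leq 3$ and $n$ is a power of $l$, and then only by a summand of bounded rank. For $\Gamma_0(n)$ with $l^2\mid n$ it holds for exactly fifteen pairs $(l,n)$, and indecomposable summands of unbounded rank appear.
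\end{abstract}

\maketitle

\section{Introduction}
The modular forms for a congruence subgroup make up a graded ring, which is a finite module over the ring of modular forms of level one. With complex coefficients this module is free \cite{MM10,CF17}. Its integral structure was studied by Meier \cite{Mei22}, who inverts the level throughout. This article is about the primes that divide the level.

Fix a prime $l$ and put $R=\Z_{(l)}$. Let $\Gamma$ be $\Gamma_1(n)$, $\Gamma(n)$ or $\Gamma_0(n)$, where $n\geq 1$. Let $\MMb(\Gamma)$ be the normalization of the compactified moduli stack of elliptic curves over $R$ in the moduli stack of level $\Gamma$ over $\Q$. We put
\[M_*(\Gamma)=\bigoplus_{k} H^0(\MMb(\Gamma),\omega^k)\]
and write $M_*$ in level one. These are the forms whose $q$-expansions are $l$-integral at every cusp.\footnote{If $l\mid n$, integrality at one cusp would not give a finite $M_*$-module. For example, $\Delta(lz)$ is not integral over $M_*$. For $\Gamma(n)$ we do not fix the Weil pairing, so that $M_0(\Gamma(n))=R[\zeta_n]$.} The basic building block is
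\[B=\begin{cases} M_*(\Gamma_1(3))=R[a_1,a_3] & \text{if } l=2,\\ M_*(\Gamma_1(2))=R[b_2,b_4] & \text{if } l=3,\\ M_*=R[c_4,c_6] & \text{if } l\geq 5.\end{cases}\]
We write $B=R[x,y]$ with $x,y$ of degrees $a,b$, and put $c=a+b$.

Meier's main theorem \cite[Theorem 1.3]{Mei22} assumes that $n\geq2$ and $l\nmid n$, and for $\Gamma_0(n)$ also that $l\nmid\gcd(6,\varphi(n))$. It states that $M_*(\Gamma)$ is a sum of shifted copies of $B$ if and only if every weight-one form for $\Gamma$ over $\F_l$ lifts to $R$.

To go further we need more modules. For homogeneous $z_0,\dots,z_\rho\in B$, let $N(z_0,\dots,z_\rho;w)$ be the graded $B$-module with generators $e_0,\dots,e_\rho$ and the single relation $\sum z_ie_i=0$, placed in degree $w$. For a power $d>1$ of $l$ put
\[N_d=N(d,x,y;c+1).\]
We call a graded $M_*$-module \emph{standard} if it is a finite direct sum of shifts of $B$ and of unshifted modules $N_d$. We call $\Gamma$ \emph{tame at $l$} in each of the following cases, which include those allowed by Meier:
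\begin{itemize}
\item $l\geq5$;
\item $\Gamma$ is $\Gamma_1(n)$ or $\Gamma(n)$, and $n$ has a prime factor different from $l$;
\item $\Gamma=\Gamma_0(n)$, $l=3$, and $n$ has a prime factor congruent to $2$ modulo $3$.
\end{itemize}

\begin{thm}\label{thm:main}
Let $l$ be any prime and $n\geq1$.
\begin{enumerate}
\item For $\Gamma=\Gamma_1(n)$ or $\Gamma(n)$, the module $M_*(\Gamma)$ is standard if and only if $\Gamma$ is tame at $l$.
\item For $\Gamma=\Gamma_0(n)$, it is standard if and only if $\Gamma$ is tame at $l$ and either $l^2\nmid n$ or $(l,n)$ occurs in the following table.
\[\begin{array}{c|c|c|c|c}
l&3&5&7&11\\ \hline
n&18,\,36,\,45,\,54,\,72,\,90,\,144,\,225&25,\,50,\,75,\,100&49,\,98&121
\end{array}\]
\end{enumerate}
In these cases, let $\Z/d_1\oplus\dots\oplus\Z/d_u$ with $d_j>1$ be the torsion subgroup of $H^1(\MMb(\Gamma),\omega)$. Then
\[M_*(\Gamma)\cong\bigoplus_{i=0}^{c+1}B[-i]^{k_i}\oplus\bigoplus_{j=1}^uN_{d_j},\]
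where
\[\sum_i k_it^i=(1-t^a)(1-t^b)\sum_k\rk_R M_k(\Gamma)\,t^k-u\,(t^{a+1}+t^{b+1}).\]
\end{thm}

In the cases excluded by part (1), the decomposition holds up to a bounded error.

\begin{thm}\label{thm:wild}
There is an absolute constant $C$ such that, for all $l$ and $n$, each of $M_*(\Gamma_1(n))$ and $M_*(\Gamma(n))$ is the direct sum of a standard module and an $M_*$-module of rank at most $C$.
\end{thm}

One might hope for a decomposition into pieces of bounded rank for all three families of groups. This is false for $\Gamma_0(n)$. For $l\geq5$ and even $w\geq12$, let $\mu_1,\dots,\mu_\rho$ be the minimal monomial generators of the ideal $B_{\geq w-10}$, and put $L_w=N(l,\mu_1,\dots,\mu_\rho;w)$.

\begin{thm}\label{thm:square}
Let $l\geq5$ and $l\nmid m$, and write $M_*(\Gamma_0(m))\cong\bigoplus_iB[-i]^{k_i}$.
\begin{enumerate}
\item The module $M_*(\Gamma_0(l^2m))$ is the direct sum of a free module and of $\bigoplus_{i,s} L_{i+2s}^{k_i}$, where $1\leq s\leq\frac{l-1}2$ and $i+2s\geq12$. Each $L_w$ is indecomposable of rank $\lceil (w-4)/6\rceil$.
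\item For $r\geq2$, the module $M_*(\Gamma_0(l^rm))$ has an indecomposable summand of rank at least $(l-1)l^{r-2}/10$.
\end{enumerate}
\end{thm}

We record three consequences. In the last two, the modular forms are defined in the same way over the indicated base ring.

\begin{cor}\label{cor:intro}\leavevmode
\begin{enumerate}
\item If $M_*(\Gamma)$ is standard, the following are equivalent: it is a sum of shifts of $B$; it is Cohen--Macaulay; every section of $\omega$ on $\MMb(\Gamma)_{\F_l}$ lifts to $M_1(\Gamma)$.
\item The module $M_*(\Gamma_0(n);\Z[\frac16])$ is free over $\Z[\frac16][c_4,c_6]$ if and only if $n$ is not divisible by the square of any prime $\geq5$, or $n\in\{25,49,50,75,98,100,121\}$.
\item If $n$ is neither a power of $2$ nor a power of $3$, then $M_*(\Gamma_1(n);\Z)$ and $M_*(\Gamma(n);\Z)$ are generated in weights at most $17$ as modules over $\Z[c_4,\Delta]$.
\end{enumerate}
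\end{cor}

Some summands remain undetermined. We do not identify the bounded summand in Theorem \ref{thm:wild}. Among the non-standard modules $M_*(\Gamma_0(n))$, we decompose completely only those in Theorem \ref{thm:square}(1).

Apart from \cite{Mei22}, the closest earlier work is that of Meier and Ozornova \cite{MO20}, who treat the non-tame group $\Gamma_0(7)$ at $l=3$. At primes dividing $n$, Chua \cite{Chu22} and Lin, Tominaga and Yamashita \cite{LTY25} study the $n$-torsion of the universal curve over the uncompactified stack, in the form of equivariant topological modular forms. The vanishing of $H^1(\MMb(\Gamma),\omega^k)$ for $k\geq 2$ and $l\nmid n$ goes back to Katz \cite[Theorem 1.7.1]{Kat73}. For denominators of $q$-expansions at bad primes see \cite[VII.3]{DR73} and \cite{CNS24}. The latter paper also uses the different of a modular curve over the moduli stack of level one, as we do.

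We adopt Meier's strategy of splitting the direct image of the structure sheaf of $\MMb(\Gamma)$ with the help of a weighted projective line. Two further ingredients are needed. The first is a vanishing theorem at bad primes. For $\Gamma_1(n)$ we derive it from the self-duality of the sheaf of functions on the $n$-torsion of the universal curve. The second is a splitting theorem for vector bundles with an error term, which covers tame and wild groups at once. The failure for $\Gamma_0(l^2)$ has a simple cause: two components of the special fiber map isomorphically to the curve of level one, and they meet in the supersingular points.

Section \ref{sec:background} contains background and the vanishing theorem, and Section \ref{sec:existence} the splitting theorem. Section \ref{sec:computing} treats $\Gamma_0(n)$ for $l^2\mid n$. In Section \ref{sec:consequences} we deduce the results stated above. Appendix \ref{app} proves the version of Horrocks's correspondence that we use.

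\subsection*{Conventions}
All stacks are over $R$. Pullbacks of the Hodge bundle $\omega$ are again denoted by $\omega$. For a sheaf $\FF$ and an integer $k$ we write $\FF(k)=\FF\otimes\omega^k$ and $\FF/l=\FF/l\FF$. We put $\Gamma_*\FF=\bigoplus_kH^0(\FF(k))$, and $h^j$ denotes the $\F_l$-dimension of $H^j$. Shifts are given by $M[i]_k=M_{i+k}$.

\section{Modular curves at bad primes}\label{sec:background}

\subsection{Basics}
Let $\MM\subset\MMb$ be the moduli stack of elliptic curves and its compactification, and let $E\to\MM$ be the universal curve. We often write $\XX$ for $\MMb(\Gamma)$. The map $g\colon\XX\to\MMb$ is finite and representable. It is flat, because its source is normal and its target regular, both of dimension two. The preimage $\MM(\Gamma)$ of $\MM$ classifies Drinfeld level structures, since that moduli problem is regular and finite flat over $\MM$ \cite[Theorem 5.1.1]{KM85}. In particular, $\MM_1(n)\subset E[n]$ and $\MM(n)\subset E[n]\times_{\MM}E[n]$ are closed substacks.

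Put $\EE_\Gamma=g_*\OO_{\XX}$, so that $M_*(\Gamma)=\Gamma_*\EE_\Gamma$. Let $\Sc_\Gamma\subset\EE_\Gamma$ be the ideal of functions vanishing along the cusps. Over $\Q$ the map $g$ is \'etale away from the cusps and tamely ramified at them. As $\Delta$ has a simple zero at the cusp of $\MMb$, the trace form gives
\begin{equation}\label{eq:trace}
\EE_\Gamma^\vee(-12)_\Q\cong(\Sc_\Gamma)_\Q.
\end{equation}

Let $f\colon\PP\to\MMb$ be the projection from $\MMb_1(3)$ if $l=2$, the projection from $\MMb_1(2)$ if $l=3$, and the identity if $l\geq5$. Put $\Ac=f_*\OO_\PP$ and $\QQ=\Ac/\OO$. We use the following known facts.
\begin{enumerate}
\item[(P1)] The stack $\PP$ is the weighted projective line $\PP_R(a,b)$, with $\omega=\OO(1)$ and $\Gamma_*\OO=B$. It has cohomological dimension one, and $H^1(\PP,\OO(k))$ is the $R$-dual of $B_{-k-c}$. Every vector bundle on $\PP_{\F_l}$ or $\PP_\Q$ is a sum of line bundles $\OO(k)$ \cite[Examples 2.1, Appendix A]{Mei22}.
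\item[(P2)] The canonical bundles of $\MMb$ and $\PP$ are $\omega^{-10}$ and $\omega^{-c}$ \cite[Lemma 2.8, Theorem A.2]{Mei22}. Hence the right adjoint of $f_*$ is $f^!\EE=f^*\EE(10-c)$, and $f_*f^!\EE=\Ac^\vee\otimes\EE$.
\item[(P3)] The bundle $\QQ$ has a filtration with successive quotients $\omega^{-j}$. Starting from the smallest subbundle, $j$ runs through $1,2,3,3,4,5,6$ if $l=2$ and through $2,4$ if $l=3$ \cite[Section 4]{Mat16}. For $l\geq5$ we have $\QQ=0$.
\item[(P4)] The bundle $\Ac/l$ is indecomposable, and coherent sheaves on $\MMb_{\F_l}$ satisfy the Krull--Schmidt theorem \cite[Propositions 3.3 and 3.6]{Mei22}.
\end{enumerate}
The counit $\tau$ and the unit $\iota$ fit into exact sequences
\begin{equation}\label{eq:unit}
0\to\QQ^\vee\otimes\EE\to f_*f^!\EE\xrightarrow{\tau}\EE\to0,\qquad 0\to\EE\xrightarrow{\iota}f_*f^*\EE\to\QQ\otimes\EE\to0.
\end{equation}
A global section of $\EE$ lies in the image of $\tau$ exactly if it extends to a map $\Ac\to\EE$.

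\begin{lemma}\label{lem:tame}
Let $\Gamma$ be tame at $l$ and let $\FF$ be a quasi-coherent sheaf on $\XX$. Then $\tau\colon f_*f^!g_*\FF\to g_*\FF$ is split surjective. In particular, $H^2(\XX,\FF)=0$.
\end{lemma}
\begin{proof}
By the projection formula it suffices to find a retraction of $\OO_\XX\to g^*\Ac$, and we may assume $l\leq3$. The map $g$ factors through $\XX'=\MMb_1(p)$ for a prime $p\neq l$, or, with $l=3$, through $\XX'=\MMb_0(p)$ for a prime $p\equiv2\bmod3$. These levels are tame in the sense of \cite{Mei22}. We construct the retraction on $\XX'$, step by step along the filtration (P3). The obstructions lie in the groups $H^1(\XX',\omega^j)$, which vanish for $j\geq2$ \cite[Proposition 2.14]{Mei22}. The value $j=1$ occurs only in the first step for $l=2$. There the obstruction comes from $H^1(\MMb,\omega)$, and this group maps to zero in $H^1(\XX',\omega)$ \cite[Propositions 2.15 and 2.16]{Mei22}.
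\end{proof}

\subsection{Torsion points at the cusps}\label{sec:cusps}
Let $\TT_n$ be the integral closure of $\OO_{\MMb}$ in the direct image of $\OO_{E[n]}$ under $E[n]\to\MM\subset\MMb$. Let $\TT_n^0\subset\TT_n$ be the ideal of functions vanishing along the cusps. We have $\TT_n=\prod_{d\mid n}\EE_{\Gamma_1(d)}$ over $\Q$, and also over $R$ if $l\nmid n$.

Put $\Lambda=\Z_l[[q]]$. The Tate curve defines a map $\Spec\Lambda\to\MMb$, which is the completion of an \'etale chart at the cusp of characteristic $l$. So it is flat, and by excellence pullback along it commutes with these integral closures. The $n$-torsion of the Tate curve is
\[\coprod_{j=0}^{n-1}\Spec\Lambda[q^{-1}][t]/(t^n-q^j),\]
and the index $j$ defines a surjective homomorphism to $\Z/n$ \cite[8.7, 8.8]{KM85}. On the $j$-th piece write $e=\gcd(j,n)=\alpha j+\beta n$, and put $z=t^{n/e}q^{-j/e}$ and $s=t^\alpha q^\beta$. This is an invertible change of monomials. The equation becomes $z^e=1$, and $q=z^{-\alpha}s^{n/e}$. Therefore
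\begin{equation}\label{eq:tate}
\TT_n\otimes\Lambda=\prod_{j=0}^{n-1}\bigl(\Z_l[z]/(z^e-1)\bigr)[[s]],
\end{equation}
and $\TT_n^0\otimes\Lambda$ is generated by $s$ in each factor. In particular, $\TT_n$ and $\TT_n^0$ are vector bundles.

\begin{prop}\label{prop:torsion}\leavevmode
\begin{enumerate}
\item There is an isomorphism $\TT_n^\vee(-12)\cong\TT_n^0$.
\item Let $n=l^rm$ with $l\nmid m$ and $r\geq1$. The restriction $\TT_n\to\TT_{n/l}$ is surjective, and there are exact sequences
\begin{gather*}
0\to\TT_{n/l}\xrightarrow{\psi}\TT_n\to\prod_{d\mid m}\EE_{\Gamma_1(l^rd)}\to0,\\
0\to\TT^0_{n/l}\xrightarrow{\psi}\TT^0_n\to\prod_{d\mid m}\Sc_{\Gamma_1(l^rd)}\to0.
\end{gather*}
Over $\Q$, the map $\psi$ is multiplication by $l$ followed by extension by zero.
\end{enumerate}
\end{prop}
\begin{proof}
(1) As $E[n]$ is a finite flat divisor in a smooth curve, \'etale locally on $\MM$ it has the form $\Spec\OO[t]/(h)$ with $h$ monic. Its sheaf of differentials is the pullback of $\omega/n$, so $h'(t)$ is $n$ times a unit. By Euler's formula for the dual basis, $\frac1n\Tr$ defines a perfect pairing on $\TT_n|_\MM$. Together with \eqref{eq:trace}, this pairing gives the required isomorphism over $\MM\cup\MMb_\Q$. It extends across the remaining point, which has codimension two.

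(2) We first work over $\MM$. The relative Cartier divisor $E[n]-E[n/l]$ and the disjoint union $\coprod_{d\mid m}\MM_1(l^rd)$ are $R$-flat closed substacks of $E[n]$ with the same generic fiber. So they coincide. If $T$ is a local parameter along the zero section, a local equation of this divisor near $E[n/l]$ is $[n]^*T/[n/l]^*T$. Since $[l]^*T\equiv lT\bmod T^2$, this function restricts to $l$ on $E[n/l]$. Thus the ideal of the divisor in $\OO_{E[n]}$ restricts isomorphically onto $l\OO_{E[n/l]}$. This proves the claims over $\MM$.

It remains to check them on each factor of \eqref{eq:tate}. If $l\nmid j$, the factor is normal and does not meet $E[n/l]$. If $l\mid j$, the corresponding factor of $\TT_{n/l}\otimes\Lambda$ is its quotient by $z^{e/l}-1$. The cyclotomic polynomial $\Phi_l$ gives an exact sequence
\[0\to\Z_l[z]/(z^{e/l}-1)\xrightarrow{\Phi_l(z^{e/l})}\Z_l[z]/(z^e-1)\to\Z_l[z]/(\Phi_l(z^{e/l}))\to0.\]
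The last ring is normal, being \'etale over $\Z_l[\zeta_{l^i}]$, where $l^i$ is the $l$-part of $e$. Passing to power series in $s$, and to those without constant term, gives the two sequences.
\end{proof}

\subsection{Cohomology}

\begin{defi}
A vector bundle $\EE$ on $\MMb$ is \emph{admissible} if
\begin{enumerate}
\item[(A1)] $H^0(\EE(k)/l)=0$ for $k<0$, and $H^0(\EE)\to H^0(\EE/l)$ is surjective;
\item[(A2)] $H^0(\EE^\vee(k)/l)=0$ for $k\leq-12$.
\end{enumerate}
\end{defi}

Each irreducible component $Z$ of the special fiber of $\XX$, or of an \'etale chart, defines a valuation $v_Z$ with $v_Z(l)=1$. For $\lambda\in\Q$ let $\II_\lambda\subset\OO_\XX[1/l]$ be the sheaf of functions that vanish along the cusps and satisfy $v_Z\geq\lambda$ for all $Z$. Thus $g_*\II_0=\Sc_\Gamma$. The next lemma is a form of the usual maximum principle on an arithmetic surface.

\begin{lemma}\label{lem:max}
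For every $\Gamma$, the bundle $\EE_\Gamma$ satisfies \textup{(A1)}. Moreover, $H^0(\II_\lambda(k)/l)=0$ for all $k\leq0$ and all $\lambda$.
\end{lemma}
\begin{proof}
Let $k\leq 0$, and let $\bar s$ be a nonzero section of $\II_\lambda(k)/l$ or of $\omega^k/l$. In the second case put $\lambda=0$. Lift $\bar s$ to sections $s_\alpha$ on finitely many \'etale charts, and let $\mu$ be the least of the numbers $v_Z(s_\alpha)$. Then $\mu<\lambda+1$, whereas $v_Z(s_\alpha-s_\beta)\geq\lambda+1$. Choose $e\geq1$ with $e\mu\in\Z$. By normality, $u_\alpha=l^{-e\mu}s_\alpha^e$ is a regular section of $\omega^{ek}$, and $v_Z(u_\alpha-u_\beta)>0$ for all $Z$. So the $u_\alpha$ glue to a nonzero section $u$ of $\omega^{ek}$ on the reduced special fiber.

As $\omega$ has positive degree on every component, we must have $k=0$. Then $u$ vanishes nowhere on some connected component of the special fiber. For $\II_\lambda$ this is impossible, because $u$ vanishes at the cusps and every component contains a cusp.

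It remains to lift a section $\bar s$ of $\OO_\XX/l$. The ring $R'=H^0(\XX,\OO)$ is $R[\zeta_n]$ for $\Gamma(n)$ and $R$ otherwise. The Tate curve with parameter $q^n$ has a level structure over $R'((q))$. By normality the resulting map to $\XX$ extends over $R'[[q]]$, and setting $q=0$ gives a section $\sigma$ of $\XX\to\Spec R'$. By Zariski's connectedness theorem, $\sigma$ meets every connected component of the special fiber. After subtracting an element of $R'$ we may assume $\sigma^*\bar s=0$. If $\bar s\neq0$, then $\mu<1$ and $\sigma^*u_\alpha$ is divisible by $l^{e-e\mu}$. So $u$ has a zero on every connected component, a contradiction.
\end{proof}

\begin{thm}\label{thm:vanishing}
The bundle $\EE_\Gamma$ is admissible if $\Gamma=\Gamma(n)$, if $\Gamma=\Gamma_1(n)$, or if $\Gamma=\Gamma_0(n)$ with $l^2\nmid n$.
\end{thm}
\begin{proof}
Only (A2) remains to be shown.

Let $\Gamma=\Gamma(n)$. The cover $g$ is generically Galois and $\MMb_{\F_l}$ is irreducible. So $GL_2(\Z/n)$ permutes the components of the special fiber transitively, and the different of $g$ has the same valuation $\lambda$ at all of them. Together with \eqref{eq:trace} this gives $\EE_\Gamma^\vee(-12)\cong g_*\II_{-\lambda}$, since both sheaves are reflexive and they agree in codimension one. Now apply Lemma \ref{lem:max}.

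Let $\Gamma=\Gamma_1(n)$. Lemma \ref{lem:max} and the second sequence of Proposition \ref{prop:torsion} show, by induction on the exponent of $l$ in $n$, that $H^0(\TT_n^0(k)/l)=0$ for $k\leq0$. By part (1) of that proposition, $\TT_n$ satisfies (A2). As $\EE_\Gamma$ is a quotient bundle of $\TT_n$, the sheaf $\EE_\Gamma^\vee/l$ embeds into $\TT_n^\vee/l$.

Let $\Gamma=\Gamma_0(n)$, where $n=l^rm$ with $l\nmid m$ and $r\leq1$. Consider
\[\MM_1(n)\to\MM_0(l^r)\times_\MM\MM_1(m)\to\MM_0(n).\]
The first map has degree $\varphi(l^r)$, which is prime to $l$, and the second is a finite \'etale cover. So the trace $\EE_{\Gamma_1(n)}\to\EE_{\Gamma}$ is surjective over $\MM$. The dual map $\EE_\Gamma^\vee/l\to\EE_{\Gamma_1(n)}^\vee/l$ is therefore generically injective, hence injective.
\end{proof}

\section{Existence of the decompositions}\label{sec:existence}

\subsection{Standard bundles}
For a vector bundle $\FF$ on $\PP$, let $T(\FF)$ be the graded $B$-module whose part of degree $k$ is the torsion subgroup of $H^1(\PP,\FF(k))$. By Proposition \ref{prop:horrocks} we have $N_d=\Gamma_*\KK_d$ for the vector bundle
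\[\KK_d=\coker\bigl(\OO(-c-1)\xrightarrow{(d,x,y)}\OO(-c-1)\oplus\OO(-b-1)\oplus\OO(-a-1)\bigr)\]
on $\PP$, and $T(\KK_d)$ is $\Z/d$, concentrated in degree one. The presentation and the Koszul sequence for $x,y$ show that
\begin{equation}\label{eq:K}
H^0(\KK_d(1))=0,\qquad H^1(\KK_d(1))=\Z/d,\qquad\KK_d/l\cong\OO(-1)/l\oplus\OO(-c-1)/l.
\end{equation}
We call a vector bundle on $\MMb$ \emph{standard} if it is a sum of bundles $f_*\KK_d$ and of bundles $\Ac(-i)$ with $0\leq i\leq c+1$. Since $\Ac^\vee\cong\Ac(10-c)$, the bundle $\Ac(-i)$ is not admissible for any other $i$.

\begin{lemma}\label{lem:aut}
An endomorphism of $\Ac$ that is invertible on $H^0(\Ac)=R$ is an automorphism. An endomorphism of $f_*\KK_d$ that is invertible on $H^1(f_*\KK_d(1))$ is an automorphism.
\end{lemma}
\begin{proof}
The determinant of the endomorphism lies in $R$, so we may reduce modulo $l$. By Fitting's lemma it suffices to exclude a nonzero invariant summand $\GG$ on which the endomorphism is nilpotent. For $\Ac$ this follows from (P4).

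For $f_*\KK_d$, the groups $H^0$ and $H^1$ of $f_*\KK_d(1)/l$ are the kernel and the cokernel of $l$ on $\Z/d$. The endomorphism is invertible on both, so $H^0(\GG(1))=H^1(\GG(1))=0$. But by \eqref{eq:K} and (P4), $\GG(1)$ has $\Ac/l$ or $\Ac(-c)/l$ as a summand. The first has nonzero $H^0$ and the second nonzero $H^1$.
\end{proof}

\begin{lemma}\label{lem:weights}
Let $\EE$ be admissible. Then
\begin{enumerate}
\item $f^*\EE/l\cong\bigoplus_{w=0}^{11}(\OO(-w)/l)^{m_w}$ for some $m_w\geq 0$;
\item $H^1(f^!\EE(k))=0$ for $k\geq2$;
\item $T(f^*\EE)$ vanishes in degrees $\leq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (P3) and \eqref{eq:unit}, the conditions (A1) and (A2) also hold for $f^*\EE$ on $\PP$. This gives (1) by (P1). It also gives (3), since the kernel of $l$ on $H^1(f^*\EE(k))$ is the cokernel of $H^0(f^*\EE(k))\to H^0(f^*\EE(k)/l)$. For $k\geq2$, all summands of $f^!\EE(k)/l$ have degree at least $1-c$. So (2) follows from Nakayama's lemma.
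\end{proof}

\subsection{The splitting theorem}
We define the \emph{defect} of an admissible bundle by
\[\delta(\EE)=\len\coker\bigl(\tau\colon H^0(f^!\EE)\to H^0(\EE)\bigr)+\sum_{j=1}^2\sum_{k=2}^{17}\len H^j(\EE(k)).\]

\begin{thm}\label{thm:split}
There is an absolute constant $C_0$ such that every admissible bundle $\EE$ is the direct sum of a standard bundle and a bundle of rank at most $C_0\,\delta(\EE)$.
\end{thm}

The summands $f_*\KK_d$ will be found with the following lemma.

\begin{lemma}\label{lem:groups}
Let $h\colon T'\to T''$ be a homomorphism of finite abelian $l$-groups. Suppose that no composite $\Z/d\to T'\xrightarrow{h}T''\to\Z/d$ with $d>1$ is an isomorphism. Then $T''$ has at most $\len\ker h+\len\coker h$ cyclic factors.
\end{lemma}
\begin{proof}
Write $T[l^e]$ for the kernel of $l^e$ on $T$, and put
\[\gr T=\bigoplus_{e\geq1}T[l^e]\big/\bigl(T[l^{e-1}]+l\,T[l^{e+1}]\bigr).\]
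The dimension of the $e$-th summand is the number of cyclic factors of order $l^e$, and the hypothesis says that $\gr h=0$. Write $h$ as a composite of $\len\ker h$ surjections with kernel of order $l$, an isomorphism, and $\len\coker h$ injections with cokernel of order $l$. A subgroup of order $l$ lies in a cyclic direct summand. By this fact and its dual, each of the surjections and injections is the sum of an isomorphism and a map of cyclic groups. So each induces a map on $\gr$ whose cokernel has dimension at most one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Admissibility passes to direct summands, and the defect is additive. So we may assume that $\EE$ has no summand $\Ac(-i)$ or $f_*\KK_d$, and we must bound its rank. We write $O(\delta)$ for a quantity bounded by an absolute constant times $\delta=\delta(\EE)$. By (P3),
\begin{equation}\label{eq:small}
\len H^j(\QQ^\vee\otimes\EE(i))=O(\delta)\qquad\text{for } j=1,2\text{ and }1\leq i\leq11.
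\end{equation}

\emph{Step 1. The torsion subgroup $T$ of $H^1(\EE(1))$ has $O(\delta)$ cyclic factors.} Consider the maps
\[T'=T(f^!\EE)_1\xrightarrow{\ \tau\ }T\xrightarrow{\ \iota\ }T(f^*\EE)_1=T''.\]
By \eqref{eq:unit} and \eqref{eq:small}, the map $H^1(f^!\EE(1))\to H^1(\EE(1))$ has kernel and cokernel of length $O(\delta)$. The same is then true of $T'\to T$.

By (A1) and (P3), all sections of $\QQ\otimes\EE(1)$ and of its reduction lie in the piece with $j=1$. This piece is $\EE$ if $l=2$ and is absent otherwise. Hence all sections modulo $l$ lift, so $H^1(\QQ\otimes\EE(1))$ is torsion-free. Moreover, the kernel of $\iota$ on $H^1(\EE(1))$ is zero if $l\neq2$. If $l=2$, it is the image of the map $H^0(\EE)\to H^1(\EE(1))$ that sends a section to the first obstruction to extending it over $\Ac$. This map kills the image of $\tau$, so the kernel has length at most $\delta$. It follows that $T\to T''$ is surjective with kernel of length at most $\delta$.

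Now take homomorphisms $\Z/d\to T'$ and $T''\to\Z/d$, where $d>1$ is a power of $l$. By Lemma \ref{lem:weights}, $T(f^!\EE)$ vanishes in degrees $\geq2$ and $T(f^*\EE)$ in degrees $\leq0$. So our homomorphisms define maps of graded $B$-modules $T(\KK_d)\to T(f^!\EE)$ and $T(f^*\EE)\to T(\KK_d)$. By Proposition \ref{prop:horrocks} these are induced by maps $\KK_d\to f^!\EE$ and $f^*\EE\to\KK_d$. The composite of their adjoints,
\[f_*\KK_d\to\EE\to f_*\KK_d,\]
acts on $H^1(f_*\KK_d(1))$ as $\Z/d\to T'\to T''\to\Z/d$. If this were an isomorphism, then $f_*\KK_d$ would be a summand of $\EE$ by Lemma \ref{lem:aut}. So Lemma \ref{lem:groups} applies to $\iota\tau$. It shows that $T''$, and hence $T$, has $O(\delta)$ cyclic factors.

\emph{Step 2. We have $h^0(\EE(i)/l)=O(\delta)$ for $0\leq i\leq11$.} Put $\FF=f^*\EE$. By (P3), the multiplicities of Lemma \ref{lem:weights} satisfy
\begin{equation}\label{eq:mw}
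m_w\leq h^0(\FF(w)/l)\leq2\sum_{k\leq w}h^0(\EE(k)/l).
\end{equation}
We argue by induction on $i$, so we may assume $m_w=O(\delta)$ for $w<i$.

Let $V\subset H^0(\EE(i)/l)$ consist of the reductions of the sections $\sigma(1)$, where $\sigma$ runs through $\Hom(\Ac,\EE(i))$. The kernel of $l$ on $H^1(\EE(i))$ has dimension $O(\delta)$. This follows from (A1) for $i=0$, from Step 1 for $i=1$, and from the definition of $\delta$ for $i\geq2$. The cokernel of $\tau$ on $H^0(\EE(i))$ has length $O(\delta)$, by the definition of $\delta$ for $i=0$ and by \eqref{eq:small} for $i\geq1$. Hence $V$ has codimension $O(\delta)$.

Consider the evaluation pairing
\[H^0(\FF(i)/l)\times\Hom(\FF(i)/l,\OO_\PP/l)\to\F_l.\]
Its left kernel consists of the sections of the summands with $w<i$, and so has dimension $O(\delta)$. Let $V'$ be the subspace of homomorphisms that lift to $\FF(i)\to\OO_\PP$. Its codimension is the dimension of the kernel of $l$ on $H^1(\FF^\vee(-i))$, which is at most $h^1(\FF^\vee(-i)/l)$. Only the summands with $w\leq i-c$ contribute to this number, so it is $O(\delta)$. Thus the annihilator of $V'$ has dimension $O(\delta)$.

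This annihilator contains $V$. Otherwise there would be maps $\sigma\colon\Ac\to\EE(i)$ and $\beta\colon\FF(i)\to\OO_\PP$ with $\beta(\sigma(1))\in R^\times$. By Lemma \ref{lem:aut}, the composite of $\sigma$ with the adjoint $\EE(i)\to\Ac$ of $\beta$ would be an automorphism, and $\Ac(-i)$ would be a summand of $\EE$. So $\dim V=O(\delta)$, which completes Step 2.

By \eqref{eq:mw} we obtain $\rk\EE=\sum_wm_w=O(\delta)$.
\end{proof}

\begin{cor}\label{cor:tame}
Let $\Gamma$ be tame at $l$. Then $\EE_\Gamma$ is admissible if and only if $H^1(\XX,\omega^k)=0$ for all $k\geq2$. In this case $\EE_\Gamma$ is standard.
\end{cor}
\begin{proof}
Suppose that $\EE_\Gamma$ is admissible. Lemmas \ref{lem:tame} and \ref{lem:weights}(2) give the vanishing and show that $\delta(\EE_\Gamma)=0$. So $\EE_\Gamma$ is standard.

Conversely, the vanishing and (P3) imply that $H^1(f^!\EE_\Gamma(k))=0$ for $k\geq2$. A summand $\OO(-w)/l$ of $f^*\EE_\Gamma/l$ with $w\geq12$ would contradict this for $k=w-10$. This proves (A2), and (A1) holds by Lemma \ref{lem:max}.
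\end{proof}

\subsection{Levels that are powers of $2$ or $3$}
In this subsection $l\leq3$ and $n=l^r$ with $r\geq2$. In place of Lemma \ref{lem:tame} we construct a retraction with bounded poles.

Let $P$ be the universal point on $\MM_1(n)$. By Proposition \ref{prop:torsion}, both $\MMb_1(n)$ and $\Spec\TT_l$ are closed in $\Spec\TT_n$, and the ideal of the first restricts to $l\TT_l$ on the second. Let $D$ be their intersection. Over $\MM$ it is the locus $lP=0$. At the cusp it lies in the factors of \eqref{eq:tate} with $n\mid lj$. There $lP$ is the point $z^{le/n}$ of $\Gm$, and $D$ is given by $z^{le/n}=1$. So near $D$ the point $lP$ is a section of the smooth locus of the universal curve, and $D$ is the pullback of the zero section. Hence $D$ is a Cartier divisor on $\MMb_1(n)$ with
\begin{equation}\label{eq:D}
g_*\OO_D=\TT_l/l,\qquad\OO(-D)|_D\cong\omega|_D.
\end{equation}

\begin{lemma}\label{lem:poles}
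There is an integer $\nu$, independent of $r$, such that the inclusion $\OO(-\nu D)\to\OO$ on $\MMb_1(n)$ lifts along $g^*\Ac^\vee\to\OO$.
\end{lemma}
\begin{proof}
Let $\WW\subset[\Spec R[a_1,a_2,a_3,a_4,a_6]/\Gm]$ be the open substack of Weierstrass equations whose fibers are smooth or nodal. The map $f$ extends to a finite flat cover of the stack of all cubic curves \cite[Theorem 1.4]{MO20}. So the pullback of $\Ac$ to $\WW$ comes from a finite, faithfully flat graded algebra over $R[a_1,\dots,a_6]$. The unit of this algebra has a graded retraction. This gives a section $\epsilon$ of $\Ac^\vee$ over $\WW$ that maps to $1$.

Cover $\MMb$ by finitely many affine \'etale charts carrying Weierstrass equations in coordinates $X,Y$. Over each chart, $\WW$ is the affine space of coordinate changes $X=X'+t_2$, $Y=Y'+t_1X'+t_3$. On all these charts $\epsilon$ is polynomial in $t_1,t_2,t_3$, say of degree at most $\nu_0$.

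The Tate normal form defines a map $\MM_1(n)_\Q\to\WW$ over $\MMb$. It is given by $t_2=X(P)$, $t_3=Y(P)$ and the slope $t_1$ of the tangent at $P$. Let $v$ be the valuation at a point of codimension one of a chart of $\MMb_1(n)$, and let $\mu$ be the multiplicity of $D$ there. We claim that
\[v(X(P))\geq-2\mu,\qquad v(Y(P))\geq-3\mu,\qquad v(X(2P))\geq-2\mu.\]
Over $\MM$ this holds because the closed substacks $P=0$ and $2P=0$ are contained in $D$. At the generic point of a cusp it holds because a formal group in residue characteristic zero has no torsion. The duplication formula $t_1^2+a_1t_1=a_2+2X(P)+X(2P)$ now gives $v(t_1)\geq-\mu$. By normality, $\epsilon$ pulls back to a global section of $g^*\Ac^\vee\otimes\OO(3\nu_0D)$. We take $\nu=3\nu_0$.
\end{proof}

\begin{prop}\label{prop:defect}
The defects of $\EE_{\Gamma_1(l^r)}$ and $\EE_{\Gamma(l^r)}$ are bounded independently of $r\geq2$.
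\end{prop}
\begin{proof}
Let $\Gamma$ be one of the two groups, and let $\JJ\subset\OO_\XX$ be an invertible ideal whose inclusion lifts to $g^*\Ac^\vee$. Then $H^0(\JJ)$ lies in the image of $\tau$. Let $\GG$ be a quotient of $\OO_\XX$ for which $\JJ\otimes\GG\to\GG$ is injective. This map factors through $g^*\Ac^\vee\otimes\GG$. The cohomology of $g^*\Ac^\vee\otimes\GG(k)$ is that of $f^!g_*\GG(k)$, which is a quotient of $f^!\EE_\Gamma(k)$. For $k\geq2$ it vanishes in positive degrees, by Theorem \ref{thm:vanishing}, Lemma \ref{lem:weights} and (P1). We obtain injections
\begin{equation}\label{eq:inject}
H^j(\GG(k))\hookrightarrow H^j((\GG/\JJ\GG)(k))\qquad(j\geq1,\ k\geq2).
\end{equation}

For $\Gamma_1(n)$ take $\JJ=\OO(-\nu D)$ and $\GG=\OO$. By \eqref{eq:D}, the sheaf $g_*(\OO/\JJ)$ has a filtration with quotients $\TT_l(i)/l$ for $0\leq i<\nu$, and these do not depend on $r$. Moreover $l^\nu\in H^0(\JJ)$. This bounds all terms of the defect.

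For $\Gamma(n)$ let $(P,Q)$ be the universal basis. Let $D_P,D_Q$ be the pullbacks of $D$ along the two resulting maps to $\MMb_1(n)$, and put $\JJ_P=\OO(-\nu D_P)$ and $\JJ_Q=\OO(-\nu D_Q)$. At a cusp the indices $j$ of $P$ and $Q$ generate $\Z/n$, so they are not both killed by $l$. Hence $D_P\cap D_Q$ lies over $\MM$. On it, the Drinfeld basis $(l^{r-1}P,l^{r-1}Q)$ of $E[l]$ is $(0,0)$. So $[l]^*T$ is divisible by $T^{l^2}$ there, which forces $l$ and the Hasse invariant to vanish. Thus $D_P\cap D_Q$ is a closed substack of the fiber of $E[l]\times_\MM E[l]$ over the supersingular point, and has length at most $l^4$.

In particular, $D_P$ and $D_Q$ have no common component. We can therefore apply \eqref{eq:inject} first to $\OO$ and $\JJ_P$, and then to $\OO/\JJ_P$ and $\JJ_Q$. The sheaf $g_*(\OO/(\JJ_P+\JJ_Q))$ has length at most $\nu^2l^4$. Its composition factors are among the finitely many simple sheaves at the supersingular point of $\MMb$. This bounds the cohomological terms of the defect.

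Finally, $H^0(\OO_\XX)=R[\zeta]$, where $\zeta=e_n(P,Q)$ is the Weil pairing. As $\zeta^l=e_n(lP,Q)$ equals $1$ on $D_P$, the ideal $H^0(\JJ_P)$ contains $(1-\zeta^l)^\nu$. So it has colength at most $l\nu$.
\end{proof}

\section{Computations for $\Gamma_0(n)$}\label{sec:computing}
In this section $\Gamma=\Gamma_0(n)$ is tame at $l$, so $l$ is odd. We write $n=l^rm$ with $l\nmid m$ and assume $r\geq2$. Put $\YY=\MMb_0(m)_{\F_l}$.

The group $\Gamma_0(m)$ is tame at $l$ as well. All cohomology in odd weight vanishes, because the automorphism $-1$ acts by $-1$ on $\omega$. So Theorem \ref{thm:vanishing} and Corollary \ref{cor:tame} give $\EE_{\Gamma_0(m)}\cong\bigoplus_i\Ac(-i)^{k_i}$, with $i$ even. Its cohomology is thus free over $R$ and commutes with base change. Let $s_w(m)$ be the dimension of the space of complex cusp forms of weight $w$ for $\Gamma_0(m)$. Using Serre duality in characteristic zero we get
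\begin{equation}\label{eq:Y}
H^1(\YY,\omega^k)=0\quad(k\geq2),\qquad h^1(\YY,\omega^{2-w})=s_w(m)\quad(w\geq2).
\end{equation}

\subsection{The special fiber}
We recall the description from \cite[Theorems 5.1.1 and 13.4.7, 13.5.6]{KM85}. The stack $\XX$ is regular, and its special fiber is the divisor $\sum_{i=0}^r\varphi(l^{\min(i,r-i)})C_i$. Each $C_i$ is a copy of $\YY$. The map $C_i\to\YY$ is the identity if $2i\leq r$, and the $(2i-r)$-th power of Frobenius otherwise. The $C_i$ meet exactly in the supersingular points. At such a point the special fiber is formally a plane curve with coordinates $u,v$, and $C_i$ is given by $v=u^{l^{r-2i}}$ if $2i\leq r$ and by $u=v^{l^{2i-r}}$ otherwise.

The cited results concern $\MM_0(n)$, but they extend across the cusps. Indeed, in characteristic zero the subgroups of order $n$ of the Tate curve are parametrized by the schemes $t^{n/d}=q^d$ for $d\mid n$. The substitution of Section \ref{sec:cusps} then shows that $\EE_\Gamma\otimes\Lambda$ is a product of rings $\Z_l[\zeta][[s]]$ for roots of unity $\zeta$. These are regular, with smooth reduced special fiber.

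Under the identification $C_i\cong\YY$ we have $\OO(C_j)|_{C_i}\cong\omega^{e_{ij}}$ for certain integers $e_{ij}$. For $m=1$ this holds because $\omega$ freely generates the Picard group of $\MMb_{\F_l}$ \cite{FO10}. The general case follows by pullback, as $\MM_0(n)\to\MM_0(l^r)$ is \'etale. For $i\neq j$, the number $e_{ij}$ is $l-1$ times the local intersection number, since the Hasse invariant has weight $l-1$ and simple zeros. The $e_{ii}$ are determined by the fact that the special fiber is a principal divisor.

If $Z=Z_1+\dots+Z_t$ is a sum of components and $\LL$ is a line bundle, then $\LL|_Z$ has a decreasing filtration with quotients
\begin{equation}\label{eq:filtration}
\bigl(\LL\otimes\OO(-Z_1-\dots-Z_{j-1})\bigr)|_{Z_j},\qquad j=1,\dots,t.
\end{equation}
For $Z=C_0+C_1$ and $\LL=\OO$, the unit splits this filtration over $\OO_\YY$. So as $\OO_\YY$-modules
\begin{equation}\label{eq:two}
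\OO_{C_0+C_1}\cong\OO_\YY\oplus\omega^{-e_{01}},\qquad e_{01}=(l-1)l^{r-2}.
\end{equation}

\subsection{Cohomology in weights at least two}

\begin{prop}\label{prop:square}
Let $r=2$. There is an isomorphism of graded $M_*$-modules
\[\bigoplus_{k\geq2}H^1(\XX,\omega^k)\cong\bigoplus_{s=1}^{(l-1)/2}\ \bigoplus_{k\geq2}H^1(\YY,\omega^{k-2s}).\]
\end{prop}
\begin{proof}
We have $e_{ij}=l-1$ for $i\neq j$, and hence $e_{11}=-2$ and $e_{22}=-l(l-1)$. Put $Z=C_0+(l-1)C_1$ and $\LL=\omega^k\otimes\OO(-Z)\cong\omega^k\otimes\OO(C_2)$, where $k\geq2$. Apply \eqref{eq:filtration} to $\LL/l$, with the components in the order $C_0,C_1,\dots,C_1,C_2$. The quotients are the powers of $\omega$ on $\YY$ with exponents
\[k+l-1,\qquad k+2j\quad(0\leq j\leq l-2),\qquad l^2k-2l(l-1).\]
All are at least $2$. So $H^1(\LL/l)=0$ by \eqref{eq:Y}, and $H^1(\LL)=0$ by Nakayama's lemma. As $H^2(\LL)=0$ by Lemma \ref{lem:tame}, restriction gives $H^1(\XX,\omega^k)\cong H^1(Z,\omega^k)$.

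As an $\OO_\YY$-module, $\OO_Z$ is the sum of $\OO_\YY$ and the ideal of $C_0$. By \eqref{eq:filtration}, this ideal has a decreasing filtration with quotients $\omega^{2j-(l-1)}$ for $0\leq j\leq l-2$. The filtration splits, because the relevant extension groups are $H^1(\YY,\omega^{2i})$ with $i\geq1$. By \eqref{eq:Y}, only the summands with negative exponent contribute to $H^1(Z,\omega^k)$.
\end{proof}

\begin{prop}\label{prop:list}
We have $H^1(\XX,\omega^k)=0$ for all $k\geq2$ if and only if $(l,n)$ occurs in the table of Theorem \ref{thm:main}.
\end{prop}
\begin{proof}
We use the following consequences of the dimension formulas \cite[Chapter 3]{DS05}. We have $s_2(m)=0$ exactly for $m\leq10$ and $m=12,13,16,18,25$. We have $s_4(m)=0$ exactly for $m\leq4$, $s_6(m)=0$ exactly for $m\leq2$, and $s_8(m)=0$ exactly for $m=1$. Finally, $s_{10}(1)=0$, while $s_w(m)>0$ for all $m$ if $w=12$ or if $w\geq16$ is even.

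Let $r=2$. By Proposition \ref{prop:square} and \eqref{eq:Y}, the vanishing holds if and only if $s_w(m)=0$ for all even $w$ with $2\leq w\leq l-1$. For $l=3$, tameness leaves $m=2,4,5,8,10,16,25$. For $l=5,7,11$ we get $m\leq4$, $m\leq2$ and $m=1$, respectively. For $l\geq13$ there is no solution.

Let $r\geq3$. By \eqref{eq:two} and Lemma \ref{lem:tame}, the group $H^1(\XX,\omega^2)$ has a quotient of dimension $s_{e_{01}}(m)$. We have $e_{01}\geq18$ unless $l=r=3$, in which case $e_{01}=6$. So this quotient is nonzero unless $(l,n)=(3,54)$.

For $n=54$ we have $e_{01}=e_{23}=6$, the other $e_{ij}$ with $i<j$ equal $2$, and $e_{11}=e_{22}=-6$. Apply \eqref{eq:filtration} to $\omega^k/3$ in the order $C_0,C_1,C_1,C_2,C_2,C_3$. The exponents are
\[k,\quad k-6,\quad k,\quad3k-6,\quad3k,\quad27k-18.\]
For $k\geq2$ all of them exceed $-6$. As $\YY=\PP_{\F_3}(2,4)$, we get $H^1(\XX,\omega^k)=0$ from (P1) and Nakayama's lemma.
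\end{proof}

\section{Consequences for modular forms}\label{sec:consequences}
We first show that tameness is necessary, already for the modules of modular forms.

\begin{prop}\label{prop:necessary}
If $M_*(\Gamma)$ is standard, then $\Gamma$ is tame at $l$ and $H^1(\XX,\omega^k)=0$ for $k\geq2$.
\end{prop}
\begin{proof}
The action of $M_*$ on $M_*(\Gamma)$ extends to a torsion-free graded action $*$ of $B$. Suppose that $\Gamma$ is not tame at $l$. If $l=2$ and $\Gamma=\Gamma_0(n)$, then $a_1*1$ is a nonzero form of odd weight, which is impossible.

In the other cases $\MM(\Gamma)$ has a geometric point of characteristic $l$ with an automorphism $\gamma$ of order $4$ if $l=2$, and of order $3$ if $l=3$. Indeed, the supersingular curve has such an automorphism, and its level structure of $l$-power level is unique. For $\Gamma_0(n)$ and $l=3$, all prime factors of the prime-to-$3$ part $m$ of $n$ are congruent to $1$ modulo $3$. So $\gamma$ also preserves a cyclic subgroup of order $m$.

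Every Weierstrass equation satisfies $c_4b_2+c_6=12(b_2b_4-18b_6)$. Apply this to the equation over $B$. It shows that $\beta=b_2*1\in M_2(\Gamma)$ satisfies $c_4\beta+c_6\in12M_6(\Gamma)$. Now take any Weierstrass equation on an \'etale chart of $\MM(\Gamma)$. As $c_4$ is a nonzerodivisor modulo $12$, its coefficient $b_2$ is congruent to $\beta$ modulo $12$. The coordinate $X+(b_2-\beta)/12$ is therefore integral. Under a change of Weierstrass coordinates with scaling factor $u$, it is multiplied by $u^2$. Since $\gamma$ has $l$-power order in characteristic $l$, its scaling factor is $1$. So $\gamma$ fixes an $X$-coordinate, and $\gamma=\pm1$. This is a contradiction.

Thus $\Gamma$ is tame at $l$. If $\EE$ is a direct summand of the direct image of a vector bundle on $\PP$, and $M=\Gamma_*\EE$, then \v{C}ech cohomology gives
\[\bigoplus_kH^1(\EE(k))=M[(c_4\Delta)^{-1}]\big/\bigl(M[c_4^{-1}]+M[\Delta^{-1}]\bigr).\]
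This applies to $\Ac(-i)$ and $f_*\KK_d$, and to $\EE_\Gamma$ by Lemma \ref{lem:tame}. The right side depends only on the $M_*$-module $M$. So $H^1(\XX,\omega^k)$ is torsion-free for $k\neq1$. For $k\geq2$ it vanishes rationally, and hence it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The conditions are necessary by Propositions \ref{prop:necessary} and \ref{prop:list}. If they hold, then $\EE_\Gamma$ is standard by Corollary \ref{cor:tame}, combined with Theorem \ref{thm:vanishing} or Proposition \ref{prop:list}. Applying $\Gamma_*$ gives the decomposition. The $d_j$ are identified by \eqref{eq:K}, as $H^1(\Ac(1-i))$ is torsion-free. The formula for the $k_i$ follows by comparing Hilbert series, that of $N_d$ being $t^{a+1}+t^{b+1}$ times that of $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wild}]
By Theorem \ref{thm:main} we may assume $l\leq3$ and $n=l^r$. The finitely many cases with $r\leq1$ only affect the constant. For $r\geq2$, combine Theorems \ref{thm:vanishing} and \ref{thm:split} with Proposition \ref{prop:defect}.
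\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:square}]
Here $\PP=\MMb$ and $c=10$.

(1) Let $\Gamma=\Gamma_0(l^2m)$. The module $T(\EE_\Gamma)$ vanishes in degrees $\leq0$ by (A1), and in odd degrees. By Proposition \ref{prop:square}, it is therefore a sum of modules $\bigoplus_{k\geq2}H^1(\OO(k-w)/l)$. There are $k_i$ such summands with $w=i+2s$ for each pair $(i,s)$. By (P1), the summand vanishes for $w\leq10$, and otherwise its Pontryagin dual is $\bigl(B/(l,B_{\geq w-10})\bigr)[w-10]$. The decomposition now follows from Proposition \ref{prop:horrocks}(3).

The ideal $B_{\geq w-10}$ has one minimal monomial generator $c_4^\alpha c_6^\beta$ for each $\beta$ with $0\leq\beta\leq\lceil(w-10)/6\rceil$. This gives the rank of $L_w$. The module $\Ext^1_B(L_w,B)$ is cyclic, hence indecomposable, and $L_w$ has projective dimension one. So in any splitting of $L_w$ into two summands, one summand is free. A nonzero free summand would allow us to generate $(l,\mu_1,\dots,\mu_\rho)$ by fewer than $\rho+1$ elements, which is impossible.

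(2) Let $\Gamma=\Gamma_0(l^rm)$. By \eqref{eq:two}, some indecomposable summand $\FF$ of $\EE_\Gamma$ has a nonzero map to $\OO(-e_{01})/l$. So $\FF/l$ has a summand $\OO(-w)/l$ with $w\geq e_{01}$. Its other summands have degree $\leq0$ by (A1). On the other hand, $\FF_\Q$ is a sum of bundles $\OO(-i)$ with $i$ even and $i\leq10$, since $H^1(\FF_\Q(k))=0$ for $k\geq2$. Comparing the degree of $\det\FF$ on the two fibers gives $10\rk\FF\geq e_{01}$. The module $\Gamma_*\FF$ is the required summand.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:intro}]
(1) The ring $B$ is finite over $M_*$. The depth of $B$ is $3$ and that of $N_d$ is $2$. So each of the three conditions says that $u=0$ in Theorem \ref{thm:main}.

(2) A finitely generated graded module over $\Z[\frac16][c_4,c_6]$ is free if and only if it is free after localization at every prime $l\geq5$. For $\Gamma_0(n)$ and $l\geq5$ we have $H^1(\XX,\omega)=0$. So the claim follows from Theorem \ref{thm:main}(2).

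(3) Both groups are tame at every $l$. By Theorem \ref{thm:main}, the localization at $l$ is a $B$-module generated in degrees at most $c+1$. The quotient $B/(l,c_4,\Delta)$ is a complete intersection with top degree $4+12-c$. So $B$ is generated over $R[c_4,\Delta]$ in degrees at most $16-c$, and $(c+1)+(16-c)=17$.
\end{proof}

\begin{remark}
The modules $N_d$ do occur at primes dividing the level. If $l\nmid m$, then $\EE_{\Gamma_1(m)}$ is a summand of $\EE_{\Gamma_1(lm)}$, because the degree $l^2-1$ is a unit in $R$. The non-liftable forms listed in \cite[Remark 3.14]{Mei22} therefore give examples for $\Gamma_1(130)$ at $l=2$ and for $\Gamma_1(222)$ at $l=3$.
\end{remark}

\appendix
\section{Weighted projective lines over $\Z_{(l)}$}\label{app}
The following is a graded version of a construction of Horrocks \cite{Hor64}, and we claim no originality for it. For a graded $B$-module $T$, let $T^*$ be its Pontryagin dual, with $T^*_k=\Hom(T_{-k},\Q/R)$.

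\begin{prop}\label{prop:horrocks}
Let $\FF$ and $\GG$ be vector bundles on $\PP=\PP_R(a,b)$.
\begin{enumerate}
\item Every map of graded $B$-modules $T(\FF)\to T(\GG)$ is induced by a map $\FF\to\GG$.
\item Let $J=(z_0,\dots,z_\rho)$ be a homogeneous ideal of finite colength, where $z_0$ is a power of $l$. Then $N(z_0,\dots,z_\rho;w)=\Gamma_*\KK$ for a vector bundle $\KK$ with $T(\KK)^*\cong(B/J)[w-c]$.
\item Suppose that $T(\FF)^*\cong\bigoplus_\alpha(B/J_\alpha)[w_\alpha-c]$ for proper ideals $J_\alpha$, and let $\mathbf z_\alpha$ be a minimal system of homogeneous generators of $J_\alpha$. Then $\Gamma_*\FF$ is the direct sum of a free module and $\bigoplus_\alpha N(\mathbf z_\alpha;w_\alpha)$.
\end{enumerate}
\end{prop}
\begin{proof}
The module $\Gamma_*\FF$ consists of the sections of a vector bundle on the complement of $V(x,y)$ in $\Spec B$. So it is finitely generated, and $x,y$ is a regular sequence on it. The ring $B$ is graded local and regular of dimension three. By the Auslander--Buchsbaum formula there is a graded free resolution $0\to F_1\to F_0\to\Gamma_*\FF\to0$. The associated sequence of sheaves is exact on global sections in every degree. So for every $k$,
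\[0\to H^1(\widetilde F_1(k))\to H^1(\widetilde F_0(k))\to H^1(\FF(k))\to0\]
is a resolution by free $R$-modules. Applying $\Hom_R(-,R)$ and (P1) gives an exact sequence
\begin{equation}\label{eq:presentation}
F_0^\vee[-c]\to F_1^\vee[-c]\to T(\FF)^*\to0,
\end{equation}
which is natural in the resolution.

For (1), lift the dual map $T(\GG)^*\to T(\FF)^*$ to the presentations \eqref{eq:presentation} and dualize. This gives a map of resolutions, and hence the required map $\FF\to\GG$.

For (2), the $z_i$ have no common zero on $\PP$. So the sheaf $\KK$ associated with $N(z_0,\dots,z_\rho;w)$ is a vector bundle. Multiplication by $z_0$ is injective on every $H^1(\OO(k))$, so $\Gamma_*\KK$ is the module itself. Now apply \eqref{eq:presentation} with $F_1=B[-w]$.

For (3), recall that a graded free presentation is the direct sum of a minimal presentation, an identity map of a free module, and a map from a free module to zero. Apply this to \eqref{eq:presentation} and dualize.
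\end{proof}

\end{document}
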